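\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Asymptotic unconditionality and compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cowell--Kalton theorem, which identifies the
separable real Banach spaces with property $(au^*)$ as those that embed almost
isometrically into spaces with a shrinking 1-unconditional basis. The
coordinates of the embedding are found by repeatedly taking finite subcovers of
weak$^*$-compact sets. When the given space is reflexive, the same construction
yields a reflexive space.
\end{abstract}

\maketitle

\section{Introduction}

Scalars are real throughout. Johnson and Zheng \cite{JZ1,JZ2} used tree
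properties to describe, up to isomorphism, the subspaces of spaces with a
shrinking unconditional basis. The almost isometric problem was solved by Cowell
and Kalton \cite{CK}. The relevant condition on a separable Banach space $X$,
studied earlier by Lima \cite{Lima} under the name $(wM^*)$, is
{\it property $(au^*)$}:
$$ \lim_{n\to\infty}(\|x^*+u_n\|-\|x^*-u_n\|)=0 $$
for every $x^*\in X^*$ and every weak$^*$-null sequence $(u_n)$ in $X^*$. They
proved (\cite{CK}, Theorem 4.2 and Corollary 4.4) that this holds exactly when
$X$ embeds, with distortion arbitrarily close to $1$, into spaces with a
shrinking 1-unconditional basis, and that these spaces can be chosen reflexive
if $X$ is.

The proof in \cite{CK} starts from Zippin's theorem \cite{Zippin}, which places
$X$ in a space with a shrinking basis. Convex combinations of the partial sum
projections are selected by means of weak convergence in spaces of compact
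operators, and an estimate for products of operators gives an unconditional
finite-rank expansion of the inclusion map. This produces an unconditional
finite-dimensional decomposition, which must still be converted to a basis,
perturbed, and made shrinking. For the isomorphic problem, Zippin's theorem is
avoided by Johnson and Zheng \cite{JZ2} and by Schlumprecht \cite{Sch}. The
latter argument uses blockings of a Markushevich basis and infinite asymptotic
games, and it too reaches a basis by way of a finite-dimensional decomposition.

Our purpose is to prove the Cowell--Kalton theorem (Theorem \ref{main} below)
without any of these tools. The idea is as follows. By $(au^*)$, every
$h\in B_{X^*}$ has a weak$^*$ neighborhood in $B_{X^*}$ on which the splitting
$u=h+(u-h)$ is nearly unconditional, in the sense that
$\|h\pm(u-h)\|<1+\varepsilon$. Finitely many such neighborhoods cover
$B_{X^*}$. Thus each functional in the ball is a member of a fixed finite set
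plus a weak$^*$-small remainder. We split the remainder in the same way, and
continue. The members of the successive finite sets, listed as
$f_1,f_2,\ldots$, give the embedding $x\mapsto(f_i(x))$.

The covering step is Lemma \ref{split}, for which we know of no earlier source.
The rest adapts known ideas. Norming the larger space by functionals on $X$ that
have been cut into pieces is also the method of \cite{Sch}. Taking a supremum
over signs in $X^*$, so as to get a shrinking basis and preserve reflexivity, is
the device of \cite{CK}, Proposition 3.2; the isomorphic results on reflexivity
go back to \cite{DFJP} and \cite{FJT}. The easy implication is proved as in
\cite{CK}, Proposition 2.4. We assume no result from these papers. Beyond the
first principles of functional analysis we need only Krein's theorem, that the
closed convex hull of a weakly compact subset of a Banach space is weakly
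compact (\cite{DS}, Theorem V.6.4), and this only in the reflexive case.

\section{Property $(au^*)$}

For $\lambda>1$, call a linear map $J:X\to Y$ a {\it $\lambda$-embedding} if
$\|Jx\|\le\|x\|\le\lambda\|Jx\|$ for all $x\in X$. A basis of $Y$ with partial
sum projections $P_k$ is {\it shrinking} if $\|y^*-P_k^*y^*\|\to0$ for every
$y^*\in Y^*$. We begin with the easy half of the theorem.

\begin{Prop}\label{necessary}
Suppose that for every $\lambda>1$ the Banach space $X$ has a
$\lambda$-embedding into a space with a shrinking 1-unconditional basis. Then
$X$ has $(au^*)$.
\end{Prop}

\begin{proof}
Let $x^*\in X^*$ and let $(u_n)$ be weak$^*$-null, and hence bounded. By passing
to subsequences and by symmetry, it suffices to show that $\alpha_-\le\alpha_+$
when both limits $\alpha_\pm=\lim_n\|x^*\pm u_n\|$ exist.

Let $J:X\to Y$ be a $\lambda$-embedding as in the hypothesis. The Hahn--Banach
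theorem gives $y_n^*\in Y^*$ with $J^*y_n^*=x^*+u_n$ and
$\|y_n^*\|\le\lambda\|x^*+u_n\|$. Along a subsequence, $y_n^*$ has a weak$^*$
limit $y^*$. Then $J^*y^*=x^*$, so $J^*(2y^*-y_n^*)=x^*-u_n$. Now
$$ 2y^*-y_n^*=(2P_k-I)^*y_n^*+2P_k^*(y^*-y_n^*)+2(y^*-P_k^*y^*). $$
Here $2P_k-I$ is an isometry, and for fixed $k$ the middle term tends to zero in
norm. Hence $\alpha_-\le\lambda\alpha_++2\|y^*-P_k^*y^*\|$. Let $k\to\infty$,
and then let $\lambda\to1$.
\end{proof}

For $u_1,\ldots,u_m\in X^*$ we write
$$ w(u_1,\ldots,u_m)=\max_{\epsilon_i=\pm1}\Big\|\sum_{i=1}^m\epsilon_iu_i\Big\|
=\sup_{x\in B_X}\sum_{i=1}^m|u_i(x)|. $$
This is the usual weak $\ell_1$-norm on $(X^*)^m$. It is weak$^*$-lower
semicontinuous, it dominates each $\|u_i\|$, and it is unchanged by permuting
the terms or inserting zeros.

The next lemma will make our basis shrinking. It also follows from the
separability of $X^*$ (\cite{CK}, Proposition 2.2) and the results of Bessaga
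and Pe\l czy\'nski \cite{BP}, but a direct argument is just as quick.

\begin{Lem}\label{tails}
Let $X$ have $(au^*)$, and let $(u_i)_{i=1}^\infty$ be a sequence in $X^*$ with
$\sup_m w(u_1,\ldots,u_m)<\infty$. Then
$$ d_n=\sup_{m>n}w(u_{n+1},\ldots,u_m) $$
tends to zero.
\end{Lem}

\begin{proof}
The numbers $d_n$ decrease to some $d\ge0$. Choose $0=n_0<n_1<\cdots$ and signs
$\epsilon_i$ so that the blocks $v_k=\sum_{n_{k-1}<i\le n_k}\epsilon_iu_i$
satisfy $\|v_k\|>d-1/k$. Fix $j$. We have
$$ \sum_{k>j}|v_k(x)|\le d_{n_j}\|x\|,\qquad x\in X. $$
So $(v_k)$ is weak$^*$-null, the series $v=\sum_{k>j}v_k$ converges weak$^*$,
and $\|v-2v_k\|\le d_{n_j}$ for $k>j$. By $(au^*)$,
$\limsup_k\|v+2v_k\|\le d_{n_j}$ as well. Since
$4\|v_k\|\le\|v+2v_k\|+\|v-2v_k\|$, we get $4d\le2d_{n_j}$. Letting
$j\to\infty$ gives $4d\le 2d$, so $d=0$.
\end{proof}

\section{Constructing a space with unconditional basis}

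Given a finite or infinite sequence $(f_i)$ of nonzero elements of $X^*$, let
$c_{00}$ be the space of finitely supported scalar sequences with the same index
set. We give it the norm
$$ \tn{a}=w(a_1f_1,a_2f_2,\ldots)=\sup_{x\in B_X}\sum_i|a_if_i(x)|. $$
The following proposition reduces the embedding problem to a choice of $(f_i)$.

\begin{Prop}\label{space}
Let $X$ have $(au^*)$, let $D$ be a dense linear subspace of $X$, and let
$\lambda>1$. Suppose that $(f_i)$ has the following properties for each
$x\in D$:
\newline
(a) $f_i(x)=0$ for all but finitely many $i$;
\newline
(b) $\|x\|=\sum_ia_if_i(x)$ for some $a\in c_{00}$ with $\tn{a}\le\lambda$.
\newline
Then $X$ has a $\lambda$-embedding into a space $Y$ with a shrinking
1-unconditional basis, and $Y$ is reflexive if $X$ is.
\end{Prop}

\begin{proof}
Let $Y$ be the completion of $c_{00}$ under the norm
$$ \|y\|_Y=\sup\Big\{\sum_i|a_iy_i|:\ a\in c_{00},\ \tn{a}\le1\Big\}, $$
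which is finite because $|a_i|\le\tn{a}/\|f_i\|$. The unit vectors $(e_i)$ form
a 1-unconditional basis of $Y$. By (a), the formula $Jx=(f_i(x))_i$ defines a
linear map from $D$ into $c_{00}$. The definitions give $\|Jx\|_Y\le\|x\|$, and
(b) gives $\|x\|\le\lambda\|Jx\|_Y$. Thus $J$ extends to a $\lambda$-embedding
of $X$, and by continuity $Jx=\sum_if_i(x)e_i$ for all $x\in X$. If $(f_i)$ is
finite there is nothing more to prove, so assume that it is infinite.

For $\epsilon\in\{-1,1\}^{\mathbb N}$ and $x\in B_X$, the vector
$\Phi(\epsilon,x)=\sum_i\epsilon_if_i(x)e_i$ lies in $B_Y$. Regarding
$a\in c_{00}$ as a functional on $Y$, we therefore have
\begin{equation}\label{dual}
\tn{a}=\sup_{\epsilon,x}\,\langle a,\Phi(\epsilon,x)\rangle
\le\|a\|_{Y^*}\le\tn{a},
\end{equation}
so equality holds throughout. Let $y^*\in Y^*$ and put $a_i=y^*(e_i)$. For
$0\le n<m$, with $P_0=0$, it follows that
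$$ w(a_{n+1}f_{n+1},\ldots,a_mf_m)=\|P_m^*y^*-P_n^*y^*\|\le\|y^*\|. $$
Lemma \ref{tails} now yields
$$ \|y^*-P_n^*y^*\|\le\sup_{m>n}\|P_m^*y^*-P_n^*y^*\|\to0. $$
So the basis is shrinking.

Suppose finally that $X$ is reflexive. With the weak topology on $B_X$, the
product $\Omega=\{-1,1\}^{\mathbb N}\times B_X$ is compact. If $y^*\in c_{00}$,
then $y^*\circ\Phi$ is continuous on $\Omega$, and its supremum is $\|y^*\|$ by
\eqref{dual}. Since $c_{00}$ is dense in $Y^*$, both facts extend to every
$y^*\in Y^*$ by uniform approximation. The first shows that $\Phi(\Omega)$ is
weakly compact. The second shows, by the Hahn--Banach theorem, that its closed
convex hull is $B_Y$. By Krein's theorem $B_Y$ is weakly compact, so $Y$ is
reflexive.
\end{proof}

\section{The main theorem}

We now come to the covering argument. In the lemma, $f_1,\ldots,f_m$ are the
functionals chosen so far and $u$ is the remainder that is to be split. The
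point is that the new functionals do not depend on $u$ or on the coefficients.

\begin{Lem}\label{split}
Let $X$ be separable with $(au^*)$, and let $f_1,\ldots,f_m\in X^*$ be nonzero,
where $m\ge0$. Let $W$ be a weak$^*$-closed subspace of $X^*$, let $x\in X$ and
let $\theta>1$. Then there exist $p\ge m$ and nonzero
$f_{m+1},\ldots,f_p\in W$ with the following property. For all
$a_1,\ldots,a_m\in\mathbb R$ and $u\in W$ we can write
$$ u=\sum_{i=m+1}^pa_if_i+v,\qquad v\in W,\quad v(x)=0, $$
in such a way that
$$ w(a_1f_1,\ldots,a_pf_p,v)\le\theta\,w(a_1f_1,\ldots,a_mf_m,u). $$
\end{Lem}

\begin{proof}
If every member of $W$ vanishes at $x$, take $p=m$ and $v=u$. Otherwise fix
$g\in W$ with $g(x)=1$. Give $W$ the weak$^*$ topology. The set
$$ K=\{(a,u)\in\mathbb R^m\times W:\ w(a_1f_1,\ldots,a_mf_m,u)\le1\} $$
is closed and norm bounded, so it is compact and metrizable.

Fix $(b,h)\in K$. For $(a,u)\in K$ define $t$ and $v$ by
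$$ t=(u-h)(x),\qquad u=h+tg+v. $$
Then $v\in W$ and $v(x)=0$. We claim that
\begin{equation}\label{local}
w(a_1f_1,\ldots,a_mf_m,h,tg,v)<\theta
\end{equation}
for all $(a,u)$ in some neighborhood of $(b,h)$ in $K$.

To see this, let $(a^k,u_k)\to(b,h)$ in $K$, and let $t_k,v_k$ be the
corresponding values of $t,v$. Let $z$ be any of the finitely many sums
$\sum_{i=1}^m\pm b_if_i$. Since $(a^k,u_k)\in K$ and $a^k\to b$, we have
$\limsup_k\|z+u_k\|\le1$. Since $(u_k-h)$ is weak$^*$-null, $(au^*)$ gives
$$ \limsup_k\|z+h-(u_k-h)\|=\limsup_k\|z+h+(u_k-h)\|\le1. $$
In computing $w$ we may fix the sign of one term, so this says that
$$ \limsup_k w(b_1f_1,\ldots,b_mf_m,h,0,u_k-h)\le1. $$
As $a^k\to b$ and $t_k\to0$, the difference between this tuple and
$(a^k_1f_1,\ldots,a^k_mf_m,h,t_kg,v_k)$ tends to zero in norm. Hence
\eqref{local} holds at $(a^k,u_k)$ for large $k$, which proves the claim.

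Cover $K$ by finitely many of these neighborhoods, with centers
$(b^1,h_1),\ldots,(b^r,h_r)$. Let $f_{m+1},\ldots,f_p$ be the list
$g,h_1,\ldots,h_r$ with any zero terms omitted. If $(a,u)$ lies in the $j$th
neighborhood, we use the decomposition $u=h_j+tg+v$, giving the other new
functionals the coefficient $0$. By \eqref{local}, this proves the lemma when
$w(a_1f_1,\ldots,a_mf_m,u)=1$. The general case follows by scaling.
\end{proof}

\begin{Thm}[Cowell--Kalton]\label{main}
For a separable Banach space $X$, the following are equivalent:
\newline
(i) $X$ has property $(au^*)$.
\newline
(ii) For each $\delta>0$, $X$ is at Banach--Mazur distance less than $1+\delta$
from a subspace of a Banach space $Y$ with a shrinking 1-unconditional basis.
\newline
If these conditions hold and $X$ is reflexive, then $Y$ can be chosen reflexive.
\end{Thm}

\begin{proof}
Proposition \ref{necessary} shows that (ii) implies (i). Assume (i). Fix
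$1<\lambda<1+\delta$ and numbers $\theta_n>1$ with
$\prod_n\theta_n\le\lambda$. Let $(x_n)_{n=1}^\infty$ be a sequence in $X$ whose
linear span $D$ is dense. Put $W_0=X^*$ and
$$ W_n=\{u\in X^*:\ u(x_1)=\cdots=u(x_n)=0\}. $$
Start with $m_0=0$. Once $f_1,\ldots,f_{m_{n-1}}$ are chosen, apply Lemma
\ref{split} with $W_{n-1}$, $x_n$ and $\theta_n$ to obtain $m_n\ge m_{n-1}$ and
$f_i\in W_{n-1}$ for $m_{n-1}<i\le m_n$. By induction on $n$, every
$x^*\in B_{X^*}$ can be written as
\begin{equation}\label{expansion}
x^*=\sum_{i=1}^{m_n}a_if_i+v_n,
\end{equation}
where $v_n\in W_n$ and
$w(a_1f_1,\ldots,a_{m_n}f_{m_n},v_n)\le\theta_1\cdots\theta_n$. Indeed, we take
$v_0=x^*$, and at the $n$th step we split $u=v_{n-1}$ by the lemma.

It remains to check the hypotheses of Proposition \ref{space}. Let $x\in D$, say
$x\in\operatorname{span}\{x_1,\ldots,x_n\}$. For $i>m_n$ we have $f_i\in W_n$,
so $f_i(x)=0$. This is (a). Choose $x^*\in B_{X^*}$ with $x^*(x)=\|x\|$ and
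expand it as in \eqref{expansion}. Since $v_n(x)=0$, we get
$\|x\|=\sum_{i=1}^{m_n}a_if_i(x)$, while
$w(a_1f_1,\ldots,a_{m_n}f_{m_n})\le\lambda$. This is (b). Proposition
\ref{space} now gives both (ii) and the assertion about reflexivity.
\end{proof}

{\bf Remark.} When $X$ is finite-dimensional, so is the space $Y$ constructed
above. If an infinite basis is wanted, replace $Y$ by $Y\oplus_2\ell_2$.

\medskip

In \cite{CK}, Corollary 4.4, the reflexive case is expressed by a condition on
$X$ itself, called $(au)$. This form follows by using the theorem twice.

\begin{Cor}
A separable reflexive space $X$ satisfies condition (ii) of Theorem \ref{main}
with $Y$ reflexive if and only if
\begin{equation}\label{au}
\lim_{n\to\infty}(\|x+x_n\|-\|x-x_n\|)=0
\end{equation}
for every $x\in X$ and every weakly null sequence $(x_n)$ in $X$.
\end{Cor}

\begin{proof}
A separable reflexive space satisfies \eqref{au} exactly when its dual has
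$(au^*)$. So Proposition \ref{necessary}, applied to $Y^*$, shows that
\eqref{au} holds in every reflexive $Y$ with a 1-unconditional basis. Letting
$\delta\to0$ proves that \eqref{au} is necessary. Conversely, if $X$ satisfies
\eqref{au}, then $X^*$ has $(au^*)$. By Theorem \ref{main} and the necessity
just proved, $X^*$ satisfies \eqref{au}. Thus $X$ has $(au^*)$, and Theorem
\ref{main} applies to $X$.
\end{proof}

\end{document}
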